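\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\pr}{\operatorname{pr}}
\begin{document}
\title{Coupling Dirac structures and the Jacobi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]%
{{\it 2020 Mathematics Subject Classification: 53D17}.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. We give a short proof of Vaisman's theorem
that the coupling Dirac structures of a foliated manifold correspond
to the geometric data satisfying Vorobiev's four conditions. After
one momentum is adjoined for each transverse coordinate, a coupling
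almost Dirac structure becomes the graph of a bivector field. The
four conditions are the Jacobi identity of this bivector field,
written for zero, one, two and three momenta. The description of a
Dirac structure around an embedded presymplectic leaf follows.}
\end{minipage}\end{center}
\vspace{5mm}

\section{Introduction}
We work in the $C^\infty$ category and sum over repeated indices.
Vorobiev \cite{Vor} described the coupling Poisson structures of a
fiber bundle by a connection, a horizontal $2$-form and a vertical
bivector field, subject to four differential equations. Vaisman
carried this description over to foliations \cite{V1} and then to
Dirac structures \cite[Propositions 2.2--2.4]{V2}. Dufour and Wade
\cite{DW} had found the same equations around a presymplectic leaf.

The proofs known to us obtain the four equations by separate
computations with Courant brackets of horizontal and vertical
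sections. Vaisman \cite{V2} uses the bigraded components of the
exterior differential. Dufour and Wade \cite{DW} use a local frame in
one direction and a series of lemmas in the other. For fiber bundles,
Wade \cite[Theorem 2.9]{W} computes the three types of brackets
directly, while Brahic and Fernandes \cite[Section 2.3]{BF} list the
four components of the Courant tensor and omit the calculations. In
\cite{CM}, the resulting equations are assembled into a Maurer--Cartan
equation.

Here we avoid these computations by passing to a larger manifold, on
which the structure is the graph of a bivector field. The passage is
linear algebra, and the four equations are then read off from the
Jacobi identity. The enlargement, a pullback followed by the addition
of a canonical $2$-form, is a known device. It underlies the
coisotropic embeddings of Gotay \cite{G} and of Cattaneo and Zambon
\cite[Theorem 8.1]{CZ}. The bracket that we get has the form familiar
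from minimal coupling \cite{S,MMR}, and reading field equations from
the Jacobi identity of momenta goes back to Feynman \cite{D}. Our
contribution is to use these ideas to prove the coupling theorem.

We recall the required notions from \cite{C}. An {\it almost Dirac
structure} on an $n$-dimensional manifold $M$ is a subbundle
$L\subseteq TM\oplus T^*M$ of rank $n$ which is {\it isotropic}:
\begin{equation}\label{iso}
\alpha(Y)+\beta(X)=0\qquad\text{for }(X,\alpha),(Y,\beta)\in L_m,\
m\in M.
\end{equation}
On sections of such a bundle, the skew-symmetric Courant bracket
takes the form
\begin{equation}\label{bracket}
[(X,\alpha),(Y,\beta)]=([X,Y],\,L_X\beta-i(Y)d\alpha),
\end{equation}
and $L$ is a {\it Dirac structure} if $\Gamma L$ is closed under it.
Closedness is a local property. By the Leibniz rule
$[(X,\alpha),fe]=f[(X,\alpha),e]+(Xf)e$, it may be tested on any
family of sections spanning $L$.

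We need three standard facts, which we give with their proofs.

\medskip
(A) {\it Products. $L$ is Dirac iff the almost Dirac structure
$$L\times T\mathbb R^q=\{(Z+V,\theta):(Z,\theta)\in L,\ V\in
T\mathbb R^q\}$$ on $M\times\mathbb R^q$ is Dirac.} Indeed, the
product is spanned by the sections of $L$, whose brackets are
unchanged, and by the sections $(V,0)$ with $V$ constant, whose
brackets with all these generators vanish.

\medskip
(B) {\it Gauge transformations {\rm\cite{SW}}. If $\omega$ is a closed
$2$-form, $L$ is Dirac iff its image under
$(X,\alpha)\mapsto(X,\alpha+i(X)\omega)$ is Dirac.} Indeed, this
invertible map preserves (\ref{iso}), and it preserves
(\ref{bracket}) because
$$L_Xi(Y)\omega-i(Y)d\,i(X)\omega
=L_Xi(Y)\omega-i(Y)L_X\omega=i([X,Y])\omega.$$

For a bivector field $P$, put $\sharp_P\theta=P(\theta,\cdot)$,
$Z_f=\sharp_Pdf$ and $\{f,g\}=Z_fg$. The {\it Jacobiator} of $P$ is
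\begin{equation}\label{jac}
J(f,g,h)=\sum_{Cycl(f,g,h)}\{f,\{g,h\}\}
=([Z_f,Z_g]-Z_{\{f,g\}})h.
\end{equation}
It is skew-symmetric and a derivation in $h$, hence a derivation in
each argument. So $J=0$ as soon as $J$ vanishes on coordinate
functions.

\medskip
(C) {\it Graphs {\rm\cite{C}}. The graph
$\{(\sharp_P\theta,\theta):\theta\in T^*M\}$ is Dirac iff $J=0$.}
Indeed, the sections $(Z_f,df)$ span the graph, and
$$[(Z_f,df),(Z_g,dg)]=([Z_f,Z_g],d\{f,g\})$$ belongs to it iff
$[Z_f,Z_g]=Z_{\{f,g\}}$.

\medskip
From now on, $\mathcal F$ is an arbitrary regular foliation of
codimension $q$ on $M$, $F$ is its tangent bundle, and $\ann$ denotes
the annihilator in $T^*M$. A vector field $X$ is {\it projectable} if
$[X,\Gamma F]\subseteq\Gamma F$. Conditions on projectable fields
always refer to fields defined on open subsets of $M$.

\section{Coupling structures and their integrability}
\begin{defin}[\cite{V2}] An almost Dirac structure $L$ is
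{\it $\mathcal F$-coupling} if, for every $m\in M$, the space
$$H_m(L)=\{Z\in T_mM:(Z,\alpha)\in L_m\text{ for some }
\alpha\in\ann F_m\}$$ is a complement of $F_m$ in $T_mM$.
\end{defin}

No differentiability of $H(L)$ is assumed. By {\it geometric data} we
mean a triple $(H,\sigma,\Pi)$, where $H$ is a subbundle with
$TM=H\oplus F$, $\sigma\in\Gamma\wedge^2(\ann F)$ and
$\Pi\in\Gamma\wedge^2F$. The ranks of $\sigma$ and $\Pi$ are arbitrary
and may vary. Such data define the subbundle
\begin{equation}\label{data}
L=\{(X,i(X)\sigma):X\in H\}\oplus
\{(\sharp_\Pi\lambda,\lambda):\lambda\in\ann H\},
\end{equation}
which is isotropic of rank $n$. The next proposition is the algebraic
part of Vaisman's result; compare also \cite[Section 2]{BF}.

\begin{prop}\label{algebra} For an almost Dirac structure $L$, the
following are equivalent:

a) $L$ is $\mathcal F$-coupling;

b) $L\cap(F\oplus\ann F)=0$;

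c) $L$ has the form {\rm(\ref{data})} for some geometric data.

\noindent The data are then unique, and $H=H(L)$.
\end{prop}
\begin{proof} Assume a), and let $(Y,\alpha)\in L\cap(F\oplus\ann F)$.
Then $Y\in H(L)\cap F=0$. By (\ref{iso}), $\alpha$ now vanishes on
$H(L)$ as well as on $F$, so $\alpha=0$. This gives b).

Assume b). The bundle map
$$L\to(TM/F)\oplus F^*,\qquad(Z,\theta)\mapsto(Z\bmod F,\ \theta|_F)$$
is injective, hence an isomorphism. The preimages of the two summands
are differentiable subbundles
$$L'=\{(X,\alpha)\in L:\alpha\in\ann F\},\qquad
L''=\{(Y,\lambda)\in L:Y\in F\},$$
and $L=L'\oplus L''$. Since $L'\to TM/F$ is an isomorphism, $L'$ is
the graph of a bundle map $H\to\ann F\cong H^*$, where $H$ is a
differentiable complement of $F$. For $(Y,\lambda)\in L''$ and
$(X,\alpha)\in L'$ we have $\lambda(X)=-\alpha(Y)=0$. Thus $L''$ is
the graph of a bundle map $\ann H\cong F^*\to F$. Both maps are
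skew-symmetric by (\ref{iso}), and this gives c).

Finally, if c) holds, the two summands in (\ref{data}) are $L'$ and
$L''$. Therefore $L$ determines the data and $H(L)=H$, whence a).
\end{proof}

We come to the integrability theorem. The projection onto $F$ along
$H$ is denoted by $\pr_F$.

\begin{theorem}[Vaisman \cite{V2}]\label{main} An
$\mathcal F$-coupling almost Dirac structure $L$ with geometric data
$(H,\sigma,\Pi)$ is Dirac iff the following conditions hold:

i) $\Pi$ is a Poisson structure on each leaf of $\mathcal F$;

ii) $d\sigma(X,X',X'')=0$ for all $X,X',X''\in\Gamma H$;

iii) $\pr_F[X,X']=\sharp_\Pi d(\sigma(X,X'))$ for all projectable
$X,X'\in\Gamma H$;

iv) $L_X\Pi=0$ for all projectable $X\in\Gamma H$.
\end{theorem}

In \cite{V2}, iii) is written with the $\ann H$-component $d''$ of
the differential. This is the same condition, since $\sharp_\Pi$
vanishes on $\ann F$.

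\begin{proof} The statement is local, so we work in a chart $U$ where
$F$ is given by $dx^1=\dots=dx^q=0$. Let $X_1,\dots,X_q$ be the frame
of $H$ with $X_ux^v=\delta_u^v$, and put
$\sigma_{uv}=\sigma(X_u,X_v)$. The fields $[X_u,X_v]$ annihilate every
$x^w$, so they lie in $F$. The projectable sections of $H$ are the
fields $c^uX_u$ with $dc^u\in\ann F$. Such coefficients satisfy
$\sharp_\Pi dc^u=0$, hence they factor out of iii) and iv). As ii) is
tensorial, conditions ii)--iv) hold iff they hold for the fields
$X_u$.

Introduce {\it momenta} $p_1,\dots,p_q$, the coordinates of
$\mathbb R^q$. On $U\times\mathbb R^q$, let $\widehat L$ be the gauge
transform of $L\times T\mathbb R^q$ by the closed form
$\omega=dx^u\wedge dp_u$. By (\ref{data}), $\widehat L$ is spanned by
$$(X_u,\,dp_u+\sigma_{uv}dx^v),\qquad
(\sharp_\Pi\lambda,\,\lambda)\quad(\lambda\in\ann H),\qquad
\Big(\frac{\partial}{\partial p_u},\,-dx^u\Big).$$
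Take $\lambda=df-(X_uf)dx^u$ with $f\in C^\infty(U)$, and use the
sections of the third kind to cancel the terms in $dx$. We find that
$\widehat L$ contains
$$\Big(X_u+\sigma_{uv}\frac{\partial}{\partial p_v},\ dp_u\Big),
\qquad
\Big(\sharp_\Pi df-(X_uf)\frac{\partial}{\partial p_u},\ df\Big).$$
Thus $\widehat L$ projects onto $T^*(U\times\mathbb R^q)$, and
isomorphically since the ranks agree. Being isotropic, it is the
graph of a bivector field $P$. The last display gives the bracket of
$P$:
\begin{equation}\label{P}
\{f,g\}=\Pi(df,dg),\qquad\{p_u,f\}=X_uf,\qquad
\{p_u,p_v\}=\sigma_{uv},
\end{equation}
where $f,g\in C^\infty(U)$.

By (A), (B) and (C), $L$ is Dirac on $U$ iff the Jacobiator $J$ of
this bracket vanishes. It suffices to test $J$ on the momenta and on
functions $f,g,h\in C^\infty(U)$. The expression $J(f,g,h)$ is the
Jacobiator of $\Pi$, which is tangent to the leaves, so its vanishing
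is i). For the other triples, substituting (\ref{P}) into (\ref{jac})
gives
\begin{align*}
J(p_u,p_v,p_w)&=X_u\sigma_{vw}+X_v\sigma_{wu}+X_w\sigma_{uv}
 =d\sigma(X_u,X_v,X_w),\\
J(p_u,p_v,f)&=X_uX_vf-X_vX_uf-\{\sigma_{uv},f\}
 =([X_u,X_v]-\sharp_\Pi d\sigma_{uv})f,\\
J(p_u,f,g)&=X_u\{f,g\}-\{X_uf,g\}-\{f,X_ug\}
 =(L_{X_u}\Pi)(df,dg).
\end{align*}
In the first line we used $[X_u,X_v]\in F\subseteq\ker\sigma$. The
vanishing of these three lines is ii), iii) and iv), respectively.
\end{proof}

Together, Proposition \ref{algebra} and Theorem \ref{main} say that
(\ref{data}) is a bijection between the geometric data satisfying
i)--iv) and the $\mathcal F$-coupling Dirac structures.

\begin{rem} The bivector field $P$ has a global meaning, although the
proof does not need it. Regard $(p_u)$ as the fiber coordinates of the
covector $p_udx^u\in\ann F$. Then $L\times T\mathbb R^q$ is the
pullback of $L$ to the manifold $\ann F$, and $-\omega$ is the
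differential of the Liouville form restricted to $\ann F$. Neither
depends on the chart. So a coupling almost Dirac structure defines a
bivector field on the whole conormal bundle of $\mathcal F$, which is
Poisson exactly when the structure is Dirac. In \cite{CZ} the
enlargement is instead the dual of $L\cap TM$, which has to be of
constant rank.
\end{rem}

\section{The neighborhood of a presymplectic leaf}
For completeness we deduce the description given in \cite{DW} and
\cite[Section 3]{V2}, by the usual openness argument. A
{\it presymplectic leaf} of a Dirac structure $L$ is a maximal
connected integral manifold $S$ of the distribution $\pr_{TM}L$. It
carries the $2$-form $\varpi(Z,Z')=\theta(Z')$, where
$(Z,\theta)\in L$.

\begin{prop}\label{leaf} Let $S$ be a presymplectic leaf of a Dirac
structure $L$ on $(M,\mathcal F)$, with $T_mM=T_mS\oplus F_m$ for all
$m\in S$. Then $L$ is $\mathcal F$-coupling on a neighborhood of $S$.
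Along $S$, its data satisfy $H=TS$, $\sigma|_{TS}=\varpi$ and $\Pi=0$.
\end{prop}
\begin{proof} Let $m\in S$ and
$(Y,\alpha)\in L_m\cap(F_m\oplus\ann F_m)$. Then
$Y\in T_mS\cap F_m=0$. By (\ref{iso}), $\alpha$ vanishes on $T_mS$ as
well as on $F_m$, so $\alpha=0$. Hence condition b) of Proposition
\ref{algebra} holds along $S$ and, being open, on a neighborhood of
$S$. By (\ref{data}),
$T_mS=H_m\oplus\operatorname{im}\sharp_{\Pi_m}$. The second summand
lies in $T_mS\cap F_m=0$, so $\Pi_m=0$ and $H_m=T_mS$. Formula
(\ref{data}) then gives $\sigma|_{TS}=\varpi$.
\end{proof}

\begin{corol}[\cite{DW,V2}] On a small enough tubular neighborhood of
an embedded presymplectic leaf $S$, a Dirac structure has the form
{\rm(\ref{data})} with respect to the foliation by fibers. Its data
satisfy i)--iv), and $\Pi$ vanishes along $S$.
\end{corol}
\begin{proof} The fibers are complementary to $S$, so Proposition
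\ref{leaf} and Theorem \ref{main} apply.
\end{proof}

\end{document}
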